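\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\newcommand{\fgmod}{\text{-}\mathrm{mod}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GK}{GK}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\gr}{gr}

\title{Extension Fullness of the Category\\ of Finite Length Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every complex reductive Lie algebra $\g$, we show that the category of all $\g$-modules of
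finite length is extension full in the category of all $\g$-modules. The main tool is a Bertini
theorem for the Weyl algebras $A_n$, $n\geq2$: a very general element of large degree in a non-zero
left ideal generates a maximal submodule of that ideal. For a fixed regular central character and
$[\g,\g]$ of rank at least two, it follows that every higher extension between simple modules is a
product of first extensions between simple modules. We also compute the global dimension of the
category of finite length modules with a given generalized central character.
\end{abstract}

\section{Introduction}

An element of $\Ext^d(L,L')$, where $L$ and $L'$ are simple modules over a Lie algebra, is given by
an exact sequence whose middle terms are arbitrary modules. Representation theory, on the other hand,
is mostly carried out in categories in which every object has finite length. This raises a basic
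question: does one lose homological information by allowing only modules of finite length?

A Serre subcategory $\mathcal B$ of an Abelian category $\mathcal A$ is called \emph{extension full}
if the canonical maps $\Ext^d_{\mathcal B}(M,N)\to\Ext^d_{\mathcal A}(M,N)$ between Yoneda extension
groups are bijective for all $M,N\in\mathcal B$ and $d\geq0$. Equivalently, the functor
$D^b(\mathcal B)\to D^b(\mathcal A)$ is fully faithful, see \cite[Section~3]{CM1}.

Let $\g$ be a complex reductive Lie algebra. If $\g$ is semi-simple and non-zero, then its
finite-dimensional modules do not form an extension full subcategory of the category of all modules,
since $H^3(\g,\C)\neq0$. Coulembier and Mazorchuk established extension fullness for thick category
$\mathcal O$ and generalized weight modules in \cite{CM1}, and for Gelfand--Zeitlin and Whittaker
modules in \cite{CM2}. In geometry, Beilinson \cite{Be} proved it for holonomic $\mathcal D$-modules.
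Each of these results concerns modules of a special kind. Our first theorem answers the question
above with no restriction on the composition factors.

\begin{maintheorem}\label{thmA}
The category $\mathscr F$ of $\g$-modules of finite length is extension full in the category of all
$\g$-modules.
\end{maintheorem}

We prove more. Suppose that $\g$ has $n\geq2$ positive roots, and call a simple module \emph{large}
if its Gelfand--Kirillov dimension takes the maximal possible value $2n-1$. Then \emph{any}
collection of simple modules which includes the large ones generates an extension full Serre
subcategory, see Theorem~\ref{thm:main}.

The arguments of \cite{CM2} use induction from a subalgebra which acts locally finitely, and those of
\cite{Be} use functors which preserve holonomicity. Neither is available for $\mathscr F$. As Stafford
\cite{St2} discovered, simple modules need not be holonomic, and the tensor product of a simple module
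with a finite-dimensional one can have infinite length. Our proof makes use of exactly these
non-holonomic modules. It rests on the following statement about the $n$-th Weyl algebra $A_n$. Here
\emph{very general} means outside a countable union of proper closed subsets.

\begin{maintheorem}\label{thmB}
Let $n\geq2$ and let $K$ be a non-zero left ideal of $A_n$. For all sufficiently large $m$ and a very
general element $a\in K$ of degree at most $m$, the module $K/A_na$ is simple, of Gelfand--Kirillov
dimension $2n-1$.
\end{maintheorem}

In particular, every simple $A_n$-module is a quotient of a module of length two and projective
dimension one. For $K=A_n$, the existence of one element $a$ as above is due to Stafford \cite{St2},
and the generic statement to Bernstein and Lunts \cite{BL,Lu}. The survey \cite[Section~5]{Bel}
describes related work, including Perets' example of an indecomposable module of length two with
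non-holonomic socle and holonomic top, and Coutinho's non-holonomic simple $\g$-modules. The method of
\cite{BL,Lu} is to show that the characteristic variety of $A_n/A_na$ contains no smaller involutive
cone. This fails when $K$ is a proper ideal, because that variety then contains the characteristic
variety of $A_n/K$, over which we have no control. Instead, we put the hypothetical quotients of the
modules $K/A_na$ into one family and restrict it to a linear system made from Stafford's operator.

Theorem~\ref{thmB} has a counterpart on the flag variety, which also describes how higher extensions
are built. Let $U=U(\g)$, and let $\m$ be a maximal ideal of the center of $U$.

\begin{maintheorem}\label{thmC}
Assume that $\g$ has at least two positive roots and that $\m$ is regular. For simple $U/\m U$-modules
$L$ and $L'$ and $d\geq1$, every element of $\Ext^d_{U/\m U}(L,L')$ is a Yoneda product of $d$ first
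extensions between simple $U/\m U$-modules.
\end{maintheorem}

As an application of Theorem~\ref{thmA}, we find the global dimension of the part of $\mathscr F$
belonging to any $\m$, regular or not. It is $\dim\g$ minus the smallest Gelfand--Kirillov dimension
of a simple module annihilated by $\m$.

Section~\ref{s2} collects the homological preliminaries. Theorem~\ref{thmB} is proved in
Section~\ref{s3}, and Theorems~\ref{thmA} and~\ref{thmC} in Section~\ref{s4}.

\section{Extension full subcategories}\label{s2}

\textbf{Notation.} We work over $\C$. For a Noetherian algebra $\Lambda$, we write $\Lambda\Mod$ for
the category of all left modules, $\Lambda\fgmod$ for the subcategory of finitely generated ones, and
$\Ext_\Lambda$ for extensions in $\Lambda\Mod$.

\subsection{Checking extension fullness}

We use a version of the effaceability criterion which also underlies \cite{Be}.

\begin{proposition}\label{prop:criterion}
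Let $\mathcal B$ be a Serre subcategory of $\Lambda\fgmod$, and let $\mathcal B_0$ be a class of
objects of $\mathcal B$ such that:
\begin{enumerate}[$($a$)$]
\item every object of $\mathcal B$ has a finite filtration with subquotients in $\mathcal B_0$;
\item for $M\in\mathcal B_0$, $N\in\mathcal B$, $d\geq2$ and $\xi\in\Ext^d_\Lambda(M,N)$, there is an
epimorphism $M'\to M$ with $M'\in\mathcal B$ along which $\xi$ pulls back to zero.
\end{enumerate}
Then $\mathcal B$ is extension full in $\Lambda\Mod$.
\end{proposition}

\begin{proof}
Let $\widehat{\mathcal B}$ consist of the modules whose finitely generated submodules all lie in
$\mathcal B$. This is a Serre subcategory of $\Lambda\Mod$ closed under direct sums. It has enough
injective objects, obtained by taking the largest submodule in $\widehat{\mathcal B}$ of an injective
$\Lambda$-module.

Let $I$ be injective in $\widehat{\mathcal B}$. We show by induction on $d\geq1$ that
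$\Ext^d_\Lambda(M,I)=0$ for all $M\in\mathcal B$. For $d=1$ this holds because $\widehat{\mathcal B}$
is closed under extensions. Let $d\geq2$. By (a), we may assume $M\in\mathcal B_0$. As $\Lambda$ is
Noetherian, any $\xi\in\Ext^d_\Lambda(M,I)$ comes from a finitely generated submodule of $I$. By (b),
there is an exact sequence $0\to T\to M'\to M\to0$ in $\mathcal B$ such that $\xi$ vanishes on $M'$.
So $\xi$ comes from $\Ext^{d-1}_\Lambda(T,I)=0$.

By dimension shifting, $\Ext^d_{\widehat{\mathcal B}}(M,N)\to\Ext^d_\Lambda(M,N)$ is therefore
bijective for all $d$ and all $M,N\in\mathcal B$. Finally, every epimorphism from an object of
$\widehat{\mathcal B}$ onto an object of $\mathcal B$ stays surjective on some submodule lying in
$\mathcal B$. By \cite[Subsection~2.3]{CM2}, this implies that $\mathcal B$ is extension full in
$\widehat{\mathcal B}$.
\end{proof}

The next lemma is a standard consequence of the Artin--Rees property.

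\begin{lemma}\label{lem:AR}
Let $J$ be an ideal of $\Lambda$ generated by central elements, and let $M,N\in\Lambda\fgmod$ be
annihilated by a power of $J$. For $d\geq1$, each $\xi\in\Ext^d_\Lambda(M,N)$ is represented by an
exact sequence of finitely generated modules annihilated by a power of $J$.
\end{lemma}

\begin{proof}
This is clear for $d=1$. For $d>1$, write $\xi$ as the product of an extension $0\to N\to X\to Y\to0$
in $\Lambda\fgmod$ and a class $\zeta\in\Ext^{d-1}_\Lambda(M,Y)$. By the Artin--Rees property,
$N\cap J^kX=0$ for some $k$. Then $\xi$ is the product of $0\to N\to X/J^kX\to Y/J^kY\to0$ and the
image of $\zeta$ in $\Ext^{d-1}_\Lambda(M,Y/J^kY)$, to which induction applies.
\end{proof}

\subsection{Gelfand--Kirillov dimension}

Suppose that $\Lambda$ is filtered and that $\gr\Lambda$ is a polynomial algebra in $\omega$ variables
of degree one. For $M\in\Lambda\fgmod$, the characteristic variety $\Ch(M)$ is the support of $\gr M$
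for a good filtration. Its dimension is the Gelfand--Kirillov dimension $\GK(M)$, with
$\GK(0)=-\infty$. Let $\mathfrak p$ be a prime ideal of $\gr\Lambda$ of dimension $\delta$. For modules
with $\GK(M)\leq\delta$, the length $e_{\mathfrak p}(M)$ of $(\gr M)_{\mathfrak p}$ is finite,
independent of the filtration and additive in short exact sequences. It vanishes if $\GK(M)<\delta$.

We need the following facts about non-zero $M\in\Lambda\fgmod$, see \cite[Chapter~2]{Bj1} and
\cite[Appendix~IV]{Bj2}.
\begin{enumerate}
\item[(D1)] If all non-zero submodules of $M$ have Gelfand--Kirillov dimension at least $p$, then all
irreducible components of $\Ch(M)$ have dimension at least $p$.
\item[(D2)] We have $\GK(\Ext^i_\Lambda(M,\Lambda))\leq\omega-i$ for all $i$, with equality for
$i=\omega-\GK(M)$.
\item[(D3)] If $M$ has projective dimension at most $p$, then $\GK(M')\geq\omega-p$ for every non-zero
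submodule $M'$ of $M$.
\end{enumerate}
Here (D1) is the equidimensionality theorem of Gabber and Kashiwara, applied to the subquotients of
the filtration of $M$ by dimension. Statement (D3) follows from (D2), because for $i>p$ the module
$\Ext^i_\Lambda(M',\Lambda)$ embeds into $\Ext^{i+1}_\Lambda(M/M',\Lambda)$.

\section{Left ideals of Weyl algebras}\label{s3}

\textbf{Notation.} Throughout this section $n\geq2$, and $A=A_n$ has generators $x_i$, $\partial_i$.
We denote by $F_jA$ the space of elements of total degree at most $j$ (the Bernstein filtration). We fix
a non-zero left ideal $K$ and put $F_jK=K\cap F_jA$. A finitely generated $A$-module $M$ is
\emph{small} if $\GK(M)\leq2n-2$.

\subsection{Stafford's operator}

Set
\[
\alpha=\partial_1+\sum_{i=2}^n\big(i\,x_1x_i\partial_i+x_i+\partial_i\big)\in F_3A.
\]
Up to the choice of constants, the following is \cite[Theorem~1.1]{St2}. We include the short proof.

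\begin{lemma}\label{lem:stafford}
The module $A/A(\alpha-\lambda)$ is simple for every $\lambda\in\C$. Consequently, $A/A\,p(\alpha)$ has
no non-zero small quotient for any non-zero polynomial $p$.
\end{lemma}

\begin{proof}
Denote $x_2,\dots,x_n,\partial_2,\dots,\partial_n$ by $y_1,\dots,y_{2n-2}$. Let $B$ be the subalgebra
generated by $x_1$ and the $y_k$, so that $A=B\oplus A(\alpha-\lambda)$. The ordered monomials $y^\nu$
form a basis of $B$ over $\C[x_1]$. The derivation $D=[\alpha,-]$ preserves $B$, with $D(x_1)=1$ and
$D(y_k)=\varepsilon_kx_1y_k+\kappa_k$. Here $\kappa_k=\pm1$, and the $\varepsilon_k$ are distinct
non-zero integers.

Let $J\supsetneq A(\alpha-\lambda)$ be a left ideal. Then $J\cap B$ is a non-zero $D$-stable left ideal
of $B$. Take a non-zero $f=\sum f_\nu(x_1)y^\nu$ in it whose leading exponent $\mu$, for the degree
lexicographic order, is as small as possible. The operator $D'=D-(\mu\cdot\varepsilon)x_1$ preserves
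$J\cap B$, does not raise the leading exponent, and differentiates $f_\mu$. We may thus assume
$f_\mu=1$, and then $D'f=0$ by minimality. With $e_k$ the unit vectors, this says that
\[
f_\nu'+\big((\nu-\mu)\cdot\varepsilon\big)x_1f_\nu+\sum_k\kappa_k(\nu_k+1)f_{\nu+e_k}=0
\qquad\text{for all }\nu.
\]
For $|\nu|=|\mu|$ the last sum vanishes, so $f_\nu=0$ unless
$\nu\cdot\varepsilon=\mu\cdot\varepsilon$. If $\mu_j>0$, the equation for $\nu=\mu-e_j$ therefore
reads $f_\nu'-\varepsilon_jx_1f_\nu=-\kappa_j\mu_j$, which has no polynomial solution. Hence $\mu=0$
and $J=A$.

The composition factors of $A/A\,p(\alpha)$ are of the form $A/A(\alpha-\lambda)$. These have
Gelfand--Kirillov dimension $2n-1$, which gives the second claim.
\end{proof}

\subsection{Generators modulo lower dimension}

The point of the next proposition is that the bound does not depend on the quotient. The use of the
parameter $p$ in the proof is modelled on Katz's proof of the cyclic vector lemma \cite{Ka}.

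\begin{proposition}\label{prop:cyclic}
There is an integer $m_0$ such that, for every non-zero quotient $\overline K$ of $K$, some
$b\in F_{m_0}K$ satisfies $\GK(\overline K/Ab)<\GK(\overline K)$.
\end{proposition}

\begin{proof}
We first construct candidates for $b$, without reference to $\overline K$. The group
$\mathrm{Sp}_{2n}(\C)$ acts on $A$ by filtered automorphisms. Fix $\gamma$ in this group and
$0\leq c\leq n$, and write $x_i,\partial_i$ for the images of the standard generators under $\gamma$.
Let $B$ be the subalgebra generated by $x_1,\dots,x_n,\partial_{c+1},\dots,\partial_n$, and let
$\mathbb D$ be its skew field of fractions. The elements of $x=(x_1,\dots,x_c)$ are central in
$\mathbb D$, and
\[
A=\bigoplus_{\beta\in\mathbb Z_{\geq0}^c}B\partial^\beta .
\]
Order the exponents $\beta$ degree lexicographically, and let $\Sigma$ be the set of leading exponents
of non-zero elements of $K$. By Dickson's lemma, $\Sigma$ is a finite union
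$\bigcup_k(\beta_k+\mathbb Z_{\geq0}^c)$. Since $B$ is an Ore domain, we can choose $g_k\in K$ with
leading terms $\rho\,\partial^{\beta_k}$ for a single non-zero $\rho\in B$. For $p\in\C^c$ put
\[
b_p=\sum_k(x-p)^{\beta_k}g_k\in K.
\]
The degrees of these elements, for all $c$ and $p$, are bounded by an integer $m(\gamma)$. The
irreducible variety $\mathrm{Sp}_{2n}(\C)$ is not a countable union of proper closed subsets. So there
is $m_0$ such that the set $\{\gamma: m(\gamma)\leq m_0\}$ is Zariski dense.

Now let $\GK(\overline K)=2n-c$. By Bernstein's inequality, $0\leq c\leq n$. The symbols of the
generators of $B$ cut out a $c$-dimensional subspace of $\C^{2n}$. Since $\mathrm{Sp}_{2n}(\C)$ is
transitive on $\mathbb P^{2n-1}$, for $\gamma$ in a dense open set this subspace meets the cone
$\Ch(\overline K)$ only in $0$. Choose such a $\gamma$ with $m(\gamma)\leq m_0$. Then $\gr\overline K$
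is finitely generated over $\gr B$. Hence every quotient of $\overline K$ is finitely generated over
$B$, and has the same Gelfand--Kirillov dimension over $A$ and over $B$. Finitely generated torsion
$B$-modules have Gelfand--Kirillov dimension less than $2n-c$. It thus suffices to find $p$ such that
$Ab_p$ spans the finite-dimensional $\mathbb D$-space $\mathbb D\otimes_B\overline K$.

By the Leibniz rule, $\partial^\nu b_p=\sum_\eta(x-p)^\eta v_{\nu,\eta}$, where the elements
$v_{\nu,\eta}\in K$ do not depend on $p$ and
\[
v_{\nu,0}=\sum_{k:\ \nu-\beta_k\in\mathbb Z^c_{\geq0}}\frac{\nu!}{(\nu-\beta_k)!}\,
\partial^{\nu-\beta_k}g_k .
\]
For $\nu\in\Sigma$, the leading term of $v_{\nu,0}$ is a positive multiple of $\rho\,\partial^\nu$.
Therefore the $v_{\nu,0}$ span $\mathbb D\otimes_BK$. Choose $\nu_1,\dots,\nu_h$ such that the images
of the $v_{\nu_i,0}$ form a basis of $\mathbb D\otimes_B\overline K$. In this space we have
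\[
\partial^{\nu_i}b_p=\sum_j\Phi_{ij}(x-p)\,v_{\nu_j,0}\qquad\text{for all }p,
\]
where $\Phi$ is a matrix over the ring $\mathbb D[u]$ of polynomials in $c$ central variables and
$\Phi(0)$ is the identity. Looking at terms of lowest degree in $u$, we see that the rows of $\Phi$ are
linearly independent. So $\Phi$ is invertible over the skew field of fractions of $\mathbb D[u]$.
Clearing denominators gives a matrix $\Psi$ over $\mathbb D[u]$ and a non-zero $f\in\mathbb D[u]$ with
$\Psi\Phi=f\cdot\mathrm{Id}$.

The substitution $u\mapsto x-p$ is a ring homomorphism $\mathbb D[u]\to\mathbb D$, as $x$ is central.
Moreover, $f(x-p)$ is a non-zero polynomial in $p$ with coefficients in $\mathbb D$, so it is non-zero
for some $p\in\C^c$. For this $p$ the matrix $\Phi(x-p)$ is invertible, as required.
\end{proof}

\subsection{Families of modules}

Fix $\delta\geq0$. We call an $A$-module \emph{$\delta$-negligible} if all its finitely generated
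submodules have Gelfand--Kirillov dimension less than $\delta$. Such modules form a Serre subcategory
closed under direct sums. If $R$ is a commutative algebra and $\mathcal M$ is an $A\otimes R$-module,
we denote by $\mathcal M(q)$ the fiber of $\mathcal M$ at a closed point $q$ of $\mathrm{Spec}\,R$.

\begin{lemma}\label{lem:fibers}
Let $N\in A\fgmod$ and $b\in N$ satisfy $\GK(N/Ab)<\delta$. Let $R$ be a finitely generated commutative
algebra and $\mathcal M$ a quotient of the $A\otimes R$-module $N\otimes R$. If the image of $b$ in
$\mathcal M(q)$ is zero for all closed points $q$, then $\mathcal M$ is $\delta$-negligible.
\end{lemma}

\begin{proof}
Suppose not. Factor out an ideal $I$ of $R$ which is maximal among those for which
$\mathcal M/I\mathcal M$ is not $\delta$-negligible. We may then assume that $\mathcal M/f\mathcal M$
is $\delta$-negligible, and hence that $f\mathcal M$ is not, for every non-zero $f\in R$. If $fg=0$,
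then $f\mathcal M$ is a quotient of $\mathcal M/g\mathcal M$. It follows that $R$ is a domain.

By generic freeness \cite[Section~9.4]{MR}, $\mathcal M[f^{-1}]$ is free over $R[f^{-1}]$ for some
$f\neq0$. The coordinates of $b$ in a basis vanish at all closed points, so they are zero. Replacing
$f$ by a power, we get $fb=0$ in $\mathcal M$. Then $f\mathcal M$ is a quotient of $(N/Ab)\otimes R$ and
so is $\delta$-negligible, a contradiction.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $S=\C[t_1,\dots,t_\ell]$, and let $\mathcal P=\bigoplus_{i\geq0}\mathcal P_i$ be an
$A\otimes S$-module graded by the degree in $t$. Assume that $\mathcal P$ is torsion free over $S$ and
is generated by $\mathcal P_0\in A\fgmod$, where $\GK(\mathcal P_0)=\delta$. If
$(\mathcal P/(t_1,\dots,t_s)\mathcal P)_i$ is $\delta$-negligible for all large $i$, then
$\ell\leq\delta+s$.
\end{lemma}

\begin{proof}
Let $\mathfrak p\subset\gr A$ be the prime ideal of a $\delta$-dimensional component of
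$\Ch(\mathcal P_0)$. We have $\GK(\mathcal P_i)\leq\delta$ for all $i$. By assumption and induction,
there is $i_0$ such that the multiplication map
$\C[t_1,\dots,t_s]_{i-i_0}\otimes\mathcal P_{i_0}\to\mathcal P_i$ has $\delta$-negligible cokernel for
all $i\geq i_0$. For these $i$,
\begin{equation}\label{eq:hilbert}
e_{\mathfrak p}(\mathcal P_i)\leq e_{\mathfrak p}(\mathcal P_{i_0})\,\dim\C[t_1,\dots,t_s]_{i-i_0}.
\end{equation}

Filter $A\otimes S$ by total degree, and give $\mathcal P$ the good filtration defined by a finite
generating set of $\mathcal P_0$. Then $\gr\mathcal P=\bigoplus_i\gr\mathcal P_i$, for good filtrations
on the $A$-modules $\mathcal P_i$. The localization $(\gr\mathcal P)_{\mathfrak p}$ is a non-zero
finitely generated graded module over $(\gr A)_{\mathfrak p}[t_1,\dots,t_\ell]$, annihilated by a power
of $\mathfrak p$. By \eqref{eq:hilbert}, its Krull dimension is at most $s$. Any of its minimal primes
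lies over $\mathfrak p$, and so defines an irreducible component of $\Ch(\mathcal P)$ of dimension at
most $\delta+s$.

On the other hand, every non-zero $A\otimes S$-submodule of $\mathcal P$ contains a copy of $S$, so its
Gelfand--Kirillov dimension is at least $\ell$. The claim follows from (D1).
\end{proof}

\subsection{Small quotients}

The following proposition is the core of the paper. The freedom in the choice of $V$ will allow us to
apply it on several charts of the flag variety at once.

\begin{proposition}\label{prop:small}
Let $m_0$ be as in Proposition~\ref{prop:cyclic}, and let $V$ be any finite-dimensional subspace of $K$
containing $F_{m_0+6n}K$. For very general $a\in V$, the module $K/Aa$ has no non-zero small quotient.
\end{proposition}

\begin{proof}
\emph{Step 1: a parameter space.} Choose $j_0$ such that $F_{j_0}K$ contains $V$ and generates $K$. For
$j\geq j_0$ put $\phi(j)=\binom{j-j_0+2n-1}{2n-1}$. If a quotient of $K$ is not small, then some element
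of $F_{j_0}K$ generates a submodule of it which is not small. The associated graded of this cyclic
module is a quotient ring of $\gr A$ containing $2n-1$ algebraically independent linear forms. So the
image of $F_jK$ in the quotient has dimension at least $\phi(j)$. It follows that $K/AE$ is small
whenever $E\subset F_jK$ is a subspace of codimension less than $\phi(j)$. Conversely, if $K/J$ is
small, then $J\cap F_jK$ has codimension less than $\phi(j)$ for large $j$.

For $j\geq j_0$ and $e>\dim F_jK-\phi(j)$, consider the set
\[
Y_{j,e}=\big\{([a],E)\in\mathbb P(V)\times\mathrm{Gr}_e(F_jK):\ a\in E,\ AE\neq K\big\}.
\]
If $a\neq0$ and $K/Aa$ has a non-zero small quotient, then $[a]$ lies in the image of one of these
countably many sets. Assume that the proposition is false. Then, for some $j$ and $e$, an irreducible
component $Y$ of the closure of $Y_{j,e}$ maps onto $\mathbb P(V)$. Note that $Y\cap Y_{j,e}$ is dense
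in $Y$.

Let $R$ be the bihomogeneous coordinate ring of
$Y\subset\mathbb P(V)\times\mathbb P(\bigwedge^eF_jK)$. It is a domain, generated by coordinates
$t_1,\dots,t_\ell$ on $V$, of degree $(1,0)$, and by the Pl\"ucker coordinates $u_k$, of degree
$(0,1)$. Since $Y$ maps onto $\mathbb P(V)$, it contains the polynomial ring $S=\C[t_1,\dots,t_\ell]$.
Call a closed point $q$ of $\mathrm{Spec}\,R$ \emph{relevant} if some product $t_iu_k$ does not vanish
at $q$. Such a point determines a non-zero $a_q\in V$ and a subspace $E_q\ni a_q$, and $K/AE_q$ is
small.

\emph{Step 2: a family of quotients.} Let $\mathcal J$ consist of those $v\in K\otimes R$ for which
$v(q)\in AE_q$ for all $q$ in some dense open set of relevant points. This is an
$A\otimes R$-submodule. It is stable under the action of $(\C^\times)^2$, and hence bigraded. Put
$\mathcal N=(K\otimes R)/\mathcal J$. This module has three properties.
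\begin{enumerate}[(i)]
\item It is torsion free over $R$. This is immediate from the definition of $\mathcal J$.
\item It is non-zero. Otherwise, as $K$ is finitely generated, we would have $AE_q=K$ on a dense open
set, contrary to the density of $Y\cap Y_{j,e}$.
\item For \emph{every} relevant $q$, the fiber $\mathcal N(q)$ is a quotient of $K/AE_q$. Indeed, the
contractions of the Pl\"ucker vector with elements of $\bigwedge^{e-1}(F_jK)^*$ lie in $\mathcal J$,
and their values at $q$ span $E_q$.
\end{enumerate}
The component $\overline K=\mathcal N_{0,0}$ is a non-zero quotient of $K$, and $\mathcal N$ is a
quotient of $\overline K\otimes R$. Let $\delta=\GK(\overline K)\leq2n$.

\emph{Step 3: restriction to a subsystem.} By Proposition~\ref{prop:cyclic}, there is $b\in F_{m_0}K$,
necessarily non-zero, with $\GK(\overline K/Ab)<\delta$. The space
\[
V_0=\{p(\alpha)b:\ \deg p\leq2n\}
\]
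has dimension $2n+1$ and lies in $F_{m_0+6n}K\subset V$. Choose the coordinates on $V$ so that $V_0$ is
given by $t_1=\dots=t_s=0$, where $s=\ell-2n-1$. Put
$\mathcal M=\mathcal N/(t_1,\dots,t_s)\mathcal N$.

The image of $b$ in $\mathcal M(q)$ is zero for every relevant $q$. If $a_q\notin V_0$, then the whole
fiber is zero. If $a_q=p(\alpha)b$, then by (iii) the image of $b$ generates a small quotient of
$A/A\,p(\alpha)$, and this is zero by Lemma~\ref{lem:stafford}.

By Lemma~\ref{lem:fibers}, $\mathcal M[f^{-1}]$ is thus $\delta$-negligible for each $f=t_iu_k$. Since
$\mathcal M$ is Noetherian over $A\otimes R$, the module $f^h\mathcal M$ embeds into
$\mathcal M[f^{-1}]$ for large $h$, and so is $\delta$-negligible too. Every monomial whose degrees in
$t$ and in $u$ are both large is divisible by one of these powers $f^h$. Therefore
$\mathcal M_{i,i'}$ is $\delta$-negligible whenever $i$ and $i'$ are both large.

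\emph{Step 4: the contradiction.} Fix a large $i'$, and let $\mathcal P=\bigoplus_i\mathcal N_{i,i'}$.
This $A\otimes S$-module is torsion free over $S$ and generated by $\mathcal P_0=\mathcal N_{0,i'}$.
The $A$-module $\mathcal P_0$ is a quotient of a finite direct sum of copies of $\overline K$, and by
(i) it contains a copy of $\overline K$. Hence $\GK(\mathcal P_0)=\delta$. By Step~3 we can apply
Lemma~\ref{lem:growth}, which gives $\ell\leq\delta+s\leq2n+s=\ell-1$. This is absurd.
\end{proof}

\subsection{The main result}

It remains to control subquotients of dimension $2n-1$, which is a commutative matter. We use
Bertini's theorem in the following form, see \cite[Chapter~I, Section~6]{Jo}. Let $H$ be a
finite-dimensional space of complex polynomials with no common factor, whose ratios generate a field
of transcendence degree at least two. Then a general element of $H$ is irreducible.

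In the next lemma, $A$ carries either the Bernstein filtration or the filtration by the order of
differential operators. In both cases $\gr A=\C[x_1,\dots,x_n,\xi_1,\dots,\xi_n]$, and the dimension of
the characteristic variety of a module is its Gelfand--Kirillov dimension.

\begin{lemma}\label{lem:simple}
Let $f$ be the greatest common divisor of the ideal $\gr K$. Assume that $a\in K$ has symbol $fg$ with
$g$ irreducible, and that $K/Aa$ has no non-zero small quotient. Then $K/Aa$ is simple, and its
characteristic variety contains the hypersurface $g=0$.
\end{lemma}

\begin{proof}
The ideal $I=f^{-1}\gr K$ lies in no prime of height one. For $T=K/Aa$ we have $\gr T\cong I/(g)$. The
localization of this module has length one at $(g)$, and is zero at all other primes of height at most
one. So $T\neq0$ and, for every submodule $T'$, either $T'$ or $T/T'$ is small. A non-zero $T'$ cannot
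be small, because $\gr T'$ embeds into $\gr A/(fg)$, whose associated primes have height one. Hence
$T'\neq0$ implies $T'=T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Use the Bernstein filtration, and let $I=f^{-1}\gr K$ as above. Take $m\geq m_0+6n$ such that
$m-\deg f$ exceeds the degrees of a set of homogeneous generators of $I$. The degree $m$ symbols of
elements of $F_mK$ form the space $fH$, where $H=I_{m-\deg f}$. The space $H$ contains the products of
each generator with all monomials of a suitable positive degree, so Bertini's theorem applies to it.
Now combine Lemma~\ref{lem:simple} with Proposition~\ref{prop:small} for $V=F_mK$.
\end{proof}

\begin{corollary}
A Serre subcategory of $A\fgmod$ which contains all simple modules of Gelfand--Kirillov dimension
$2n-1$ is extension full in $A\Mod$. In particular, this holds for the category of $A$-modules of
finite length.
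\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:criterion}, with $\mathcal B_0$ the cyclic modules $A/K$ in the
subcategory. For $K=0$ there is nothing to check. Otherwise take $a$ as in Theorem~\ref{thmB}. Then
$A/Aa$ lies in the subcategory, surjects onto $A/K$, and has projective dimension one.
\end{proof}

\begin{remark}
Theorem~\ref{thmB} strengthens, over $\C$, Stafford's theorem \cite{St1} that left ideals of $A$ have
two generators: $K=Aa+Aa'$ for \emph{every} $a'\in K\setminus Aa$. It also gives another proof, over
$\C$, that a finitely generated torsion module $C$ is cyclic. This was conjectured by Stafford and
recently proved by Albert, Moser and Philipp \cite{AMP}. Indeed, $C$ is a quotient of a left ideal $K$
by \cite[Theorem~3.7]{St1}. For large $m$, the simple module $K/Aa$ has multiplicity $m-\deg f$, which
is too large for it to be a quotient of $C$. So the image of $a$ generates $C$.
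\end{remark}

\section{Modules of finite length}\label{s4}

\subsection{The categories $\mathscr F$ and $\mathscr Z$}

Let $\g$ be a complex reductive Lie algebra with $n$ positive roots and a Cartan subalgebra of
dimension $r$, so that $\dim\g=2n+r$. Let $U=U(\g)$. The center $Z$ of $U$ is a polynomial algebra in
$r$ variables, and $U$ is free over $Z$ by Kostant's theorem. For a maximal ideal $\m$ of $Z$, the
algebra $U_\m=U/\m U$ is a domain of Gelfand--Kirillov dimension $2n$. We refer to \cite{Di,Ja} for
these facts.

Let $\mathscr Z_\m$ be the category of finitely generated $U$-modules annihilated by a power of $\m$,
and let $\mathscr Z=\bigoplus_\m\mathscr Z_\m$. This is a Serre subcategory of $U\fgmod$, and there are
no extensions of any degree between different summands. Since simple modules have central characters,
$\mathscr F$ is a Serre subcategory of $\mathscr Z$. We put $\mathscr F_\m=\mathscr F\cap\mathscr Z_\m$.

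If $n\geq1$, every simple module $L$ is a proper quotient of some $U_\m$, so $\GK(L)\leq2n-1$. Recall
that $L$ is \emph{large} if equality holds.

\subsection{Localization and translation}

Let $X$ be the flag variety of $\g$, of dimension $n$. Let $\mathcal O(1)$ be its anticanonical line
bundle, which is ample, and let $\mu$ be the corresponding regular dominant integral weight. Under the
Harish-Chandra isomorphism, $\m$ corresponds to an orbit of the Weyl group $W$. Choose $\lambda$ in
this orbit which is \emph{dominant}, in the sense that no positive coroot takes a negative integer
value on it. Let $\mathcal D_\lambda$ be the associated sheaf of twisted differential operators, so
that $\Gamma(\mathcal D_\lambda)=U_\m$.

By the Beilinson--Bernstein theorem \cite{BB}, the functor $\Gamma$ of global sections is exact on
quasi-coherent $\mathcal D_\lambda$-modules, and $\Gamma(\mathcal D_\lambda\otimes_{U_\m}M)\cong M$ for
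all $U_\m$-modules $M$. Consequently, $\Gamma$ sends a simple module to a simple module or to zero. If
$\m$ is regular, then $\Gamma$ is an equivalence. For $k\geq1$, the weight $\lambda+k\mu$ is dominant
and regular, and tensoring with $\mathcal O(k)$ is an equivalence from $\mathcal D_\lambda$-modules to
$\mathcal D_{\lambda+k\mu}$-modules.

The next lemma is well known, compare \cite[Proposition~2.8]{BG} for integral weights.

\begin{lemma}\label{lem:translation}
For every $\m$ there are a regular $\m'$ and an exact functor $\theta:\mathscr Z_{\m'}\to\mathscr Z_\m$
with an exact right adjoint $\theta^*$, such that:
\begin{enumerate}[$($i$)$]
\item $\theta$ does not increase projective dimension over $U$;
\item $\theta$ sends a simple module to a simple module or to zero;
\item every finitely generated $U_\m$-module is the image under $\theta$ of a finitely generated
$U_{\m'}$-module.
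\end{enumerate}
\end{lemma}

\begin{proof}
Let $\m'$ correspond to $\lambda+\mu$, and let $E$ be the simple finite-dimensional module with lowest
weight $-\mu$. Let $\theta(M)$ be the component of $E\otimes M$ in $\mathscr Z_\m$, and define
$\theta^*$ similarly, using $E^*$. Claim (i) holds because tensoring with $E$ preserves free modules.

For a $\mathcal D_\lambda$-module $\mathcal M$, the sheaf $E\otimes\mathcal O(1)\otimes\mathcal M$ has
a $\g$-stable filtration whose subquotients are twists of $\mathcal M$ by line bundles. Their central
characters are given by $\lambda+\mu+\nu$, where $\nu$ runs over the weights of $E$. As $\mu+\nu$ is a
sum of positive roots and $\lambda$ is dominant, $\lambda+\mu+\nu\in W\lambda$ only for $\nu=-\mu$. The
corresponding subquotient is $\mathcal M$. Hence
$\theta\,\Gamma(\mathcal O(1)\otimes\mathcal M)\cong\Gamma(\mathcal M)$ for coherent $\mathcal M$.
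Claims (ii) and (iii) now follow from the properties of $\Gamma$ recalled above.
\end{proof}

\subsection{Projective left ideals}

\begin{proposition}\label{prop:flag}
Let $n\geq2$ and let $\m$ be regular. Every non-zero left ideal $K$ of $U_\m$ contains a projective
left ideal $P$ such that $K/P$ is simple.
\end{proposition}

\begin{proof}
Write $\mathcal D=\mathcal D_\lambda$. Let $\mathcal K\subset\mathcal D$ be the coherent left ideal
corresponding to $K$, and let $\mathcal K_{\leq l}$ be its subsheaf of operators of order at most $l$.
For $k\geq0$, the module $\mathcal D\otimes\mathcal O(-k)$ represents the exact functor
$\Gamma(\mathcal O(k)\otimes-)$, and so is projective. A non-zero element $a$ of the finite-dimensional
space
\[
V_{k,l}=\Gamma\big(\mathcal O(k)\otimes\mathcal K_{\leq l}\big)
\]
defines a morphism $\mathcal D\otimes\mathcal O(-k)\to\mathcal K$. This morphism is injective, since
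$\mathcal D$ has no zero divisors. It suffices to choose $k$, $l$ and $a$ so that its cokernel
$\mathcal T$ is simple.

The variety $X$ is covered by the translates $X_w\cong\C^n$ of the big cell, for $w\in W$. Each $X_w$
is the non-vanishing locus of an extremal weight vector $s_w\in\Gamma(\mathcal O(1))$. Twisted
differential operators on an affine space are isomorphic to untwisted ones. So we may identify
$\mathcal D(X_w)$ with $A=A_n$, compatibly with functions and with the order filtration. Then
$K_w=\mathcal K(X_w)$ is a non-zero left ideal of $A$, and
\[
\mathcal T(X_w)=K_w/Aa_w,\qquad\text{where }a_w=s_w^{-k}a.
\]
The map $a\mapsto a_w$ embeds $V_{k,l}$ into $K_w$. As $k$ grows, its images increase and exhaust the
elements of $K_w$ of order at most $l$.

For the order filtration, let $f_w$ be the greatest common divisor of $\gr K_w$, and let $h_{w,i}$ be
finitely many non-zero generators of $\gr K_w$, homogeneous in $\xi$. First choose $l$ large, in
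particular larger than all $\deg_\xi h_{w,i}$, and then choose $k$ large. We can arrange that, for
every $w$, the image of $V_{k,l}$ in $K_w$ contains:
\begin{itemize}
\item the subspace of $K_w$ required in Proposition~\ref{prop:small};
\item elements with the symbols $x^\eta\xi^\nu h_{w,i}$, for all $i$, $|\eta|\leq1$ and
$|\nu|=l-\deg_\xi h_{w,i}$.
\end{itemize}
The order $l$ symbols of elements of this image form a space $f_wH_w$. By the second condition, and
since $n\geq2$, the elements of $H_w$ have no common factor, and $x_1$, $x_2$ are among their ratios.
So Bertini's theorem applies to $H_w$.

Let $a\in V_{k,l}$ be very general. By Proposition~\ref{prop:small} and Lemma~\ref{lem:simple}, all the
modules $\mathcal T(X_w)$ are simple. The characteristic variety of $\mathcal T(X_w)$ contains a
hypersurface whose equation is homogeneous of positive degree in $\xi$, so its support is all of $X_w$.
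A non-zero submodule of $\mathcal T$ therefore coincides with $\mathcal T$ on some chart and is
non-zero at the generic point of $X$. It is then non-zero, and so equal to $\mathcal T$, on every
chart. Thus $\mathcal T$ is simple.
\end{proof}

To compute extensions over $U$ we also need to deform in the central direction.

\begin{lemma}\label{lem:lift}
Let $P$ be a projective left ideal of $U_\m$, and let $j\geq1$. There is a $U/\m^jU$-module $C_j$ of
projective dimension at most one which surjects onto $U_\m/P$ and has a finite filtration with all
subquotients isomorphic to $U_\m/P$.
\end{lemma}

\begin{proof}
By lifting idempotents, $P\cong P_j/\m P_j$ for a finitely generated projective $U/\m^jU$-module $P_j$.
Lift the inclusion $P\to U_\m$ to a morphism $P_j\to U/\m^jU$, and let $C_j$ be its cokernel. Both
modules are flat over $Z/\m^j$. So, for the $\m$-adic filtrations, the associated graded morphism is
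the inclusion
\[
\gr(Z/\m^j)\otimes P\longrightarrow\gr(Z/\m^j)\otimes U_\m .
\]
Hence $P_j\to U/\m^jU$ is injective, and $\gr C_j\cong\gr(Z/\m^j)\otimes(U_\m/P)$.
\end{proof}

\subsection{The main result}

Theorem~\ref{thmA} is contained in the following statement.

\begin{theorem}\label{thm:main}
Let $\mathscr B$ be a Serre subcategory of $\mathscr Z$. Assume either that $n\geq2$ and $\mathscr B$
contains all large simple modules, or that $n\leq1$ and $\mathscr B$ contains all simple modules. Then
$\mathscr B$ is extension full in $U\Mod$.
\end{theorem}

\begin{proof}
For each $\m$, fix $\m'$ and $\theta$ as in Lemma~\ref{lem:translation}. We apply
Proposition~\ref{prop:criterion}, taking for $\mathcal B_0$ the objects of $\mathscr B$ of the form
$\theta(C)$, where $C$ is a cyclic $U_{\m'}$-module and $\m$ is arbitrary. Every object of $\mathscr Z$
has a finite filtration whose subquotients have central characters. So condition (a) follows from
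Lemma~\ref{lem:translation}(iii) and the exactness of $\theta$.

To check condition (b), let $C=U_{\m'}/K$ with $\theta(C)\in\mathscr B$. We claim that there is a
projective left ideal $P\subset K$ such that
\begin{equation}\label{eq:kernel}
\theta(K/P)\in\mathscr B.
\end{equation}
If $K=0$ or $n=0$, take $P=K$. Assume now that $K\neq0$. If $n=1$, let $P$ be any non-zero principal
left ideal in $K$. Then $K/P$ corresponds to a holonomic module on $\mathbb P^1$ and has finite length,
so \eqref{eq:kernel} follows from Lemma~\ref{lem:translation}(ii).

If $n\geq2$, take $P$ from Proposition~\ref{prop:flag}. Then $\theta(K/P)$ is simple or zero. By the
Koszul resolution, projective $U_{\m'}$-modules have projective dimension at most $r$ over $U$. Hence
$U_{\m'}/P$ and $\theta(U_{\m'}/P)$ have projective dimension at most $r+1$. Since $\theta(K/P)$ is a
submodule of the latter, (D3) shows that it is zero or has Gelfand--Kirillov dimension at least
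$\dim\g-r-1=2n-1$. So it is zero or large, which proves \eqref{eq:kernel}.

Now let $N\in\mathscr B$, $d\geq2$ and $\xi\in\Ext^d_U(\theta(C),N)$. We may assume $N\in\mathscr Z_\m$.
By Lemma~\ref{lem:AR}, $\xi$ comes from an element of
\[
\Ext^d_{\mathscr Z_\m}(\theta(C),N)\cong\Ext^d_{\mathscr Z_{\m'}}(C,\theta^*(N)).
\]
This isomorphism, which is natural in $C$, is the adjunction lemma for a pair of exact adjoint
functors, see \cite[Subsection~2.4]{CM2}. The corresponding class on the right is represented by an
exact sequence of $U/(\m')^jU$-modules, for some $j$. Let $C_j$ be the module given by
Lemma~\ref{lem:lift} for $\m'$, $P$ and $j$. As $d\geq2$, the class pulls back to zero along the
epimorphism $C_j\to U_{\m'}/P\to C$. By naturality, $\xi$ pulls back to zero along the epimorphism
$\theta(C_j)\to\theta(C)$.

Finally, $\theta(C_j)$ has a finite filtration with subquotients $\theta(C)$ and $\theta(K/P)$. It lies
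in $\mathscr B$ by \eqref{eq:kernel}, and condition (b) is verified.
\end{proof}

\begin{remark}
Let $\g$ be semi-simple of rank at least two. Its finite-dimensional modules do not form an extension
full subcategory. By Theorem~\ref{thm:main}, the modules of finite length whose composition factors are
finite-dimensional or large do form one. No simple modules of intermediate size are needed.
\end{remark}

\subsection{Yoneda products}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We use induction on $d$, the case $d=1$ being trivial. Write $L=U_\m/K$, so that $K\neq0$.
Proposition~\ref{prop:flag} gives an exact sequence
\[
0\to L_1\to U_\m/P\to L\to0
\]
in which $L_1=K/P$ is simple and $U_\m/P$ has projective dimension at most one over $U_\m$. For
$d\geq2$, the product with the class of this sequence is therefore a surjection
$\Ext^{d-1}_{U_\m}(L_1,L')\to\Ext^d_{U_\m}(L,L')$. The induction hypothesis applies to its source.
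\end{proof}

\subsection{The global dimension of $\mathscr F$}

\begin{corollary}
Let $d_\m$ be the smallest Gelfand--Kirillov dimension of a simple $U_\m$-module. Then
$\mathrm{gl.dim}(\mathscr F_\m)=\dim\g-d_\m$. In particular, $\mathrm{gl.dim}(\mathscr F)=\dim\g$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thmA}, we may compute extensions over $U$. We view right modules as left modules via
the transpose antiautomorphism, which fixes $Z$ pointwise. Let $M\in\mathscr F_\m$ be non-zero, of
projective dimension $p$ over $U$. Then $\Ext^p_U(M,U)$ is a non-zero object of $\mathscr Z_\m$, so
(D2) gives $p\leq\dim\g-d_\m$.

For the converse, take a simple $U_\m$-module $M$ with $\GK(M)=d_\m$. By Duflo's theorem, its
annihilator $J$ is that of a simple highest weight module $L$. We have $2\GK(L)=\GK(U/J)\leq2\GK(M)$,
see \cite[Chapter~10]{Ja} and \cite[Theorem~9.11]{KL}. So $\GK(L)=d_\m$. By (D2) and the first
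paragraph, $L$ has projective dimension $p=\dim\g-d_\m$ over $U$.

The functor $\Ext^\bullet_U(-,U)$ sends a Verma module to a Verma module, placed in a single degree,
and $L$ has a finite resolution by modules with Verma flags. Hence the non-zero module $\Ext^p_U(L,U)$
has a simple highest weight quotient $L'\in\mathscr F_\m$. The contravariant form on $L'$ shows that
$\Ext^p_U(L,L')\cong\Ext^p_U(L,U)\otimes_UL'$ is non-zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMP} Albert C., Moser J., Philipp M., Stafford's conjecture on cyclicity of torsion modules,
arXiv:2611.24577.

\bibitem{Be} Beilinson A., On the derived category of perverse sheaves, in $K$-Theory, Arithmetic and
Geometry, \textit{Lecture Notes in Math.}, Vol.~1289, Springer, Berlin, 1987, 27--41.

\bibitem{BB} Beilinson A., Bernstein J., Localisation de $\g$-modules,
\textit{C.~R.~Acad. Sci. Paris S\'er.~I Math.} \textbf{292} (1981), 15--18.

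\bibitem{BG} Beilinson A., Ginzburg V., Wall-crossing functors and $\mathcal D$-modules,
\textit{Represent. Theory} \textbf{3} (1999), 1--31.

\bibitem{Bel} Bellamy G., Module structure of Weyl algebras, arXiv:2510.19344.

\bibitem{BL} Bernstein J., Lunts V., On non-holonomic irreducible $D$-modules,
\textit{Invent. Math.} \textbf{94} (1988), 223--243.

\bibitem{Bj1} Bj\"ork J.-E., Rings of differential operators, North-Holland, Amsterdam, 1979.

\bibitem{Bj2} Bj\"ork J.-E., Analytic $\mathcal D$-modules and applications, Kluwer, Dordrecht, 1993.

\bibitem{CM1} Coulembier K., Mazorchuk V., Some homological properties of category $\mathcal O$.~III,
\textit{Adv. Math.} \textbf{283} (2015), 204--231, arXiv:1404.3401.

\bibitem{CM2} Coulembier K., Mazorchuk V., Extension fullness of the categories of Gelfand--Zeitlin and
Whittaker modules, \textit{SIGMA} \textbf{11} (2015), 016, arXiv:1409.5717.

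\bibitem{Di} Dixmier J., Enveloping algebras, Amer. Math. Soc., Providence, RI, 1996.

\bibitem{Ja} Jantzen J.C., Einh\"ullende Algebren halbeinfacher Lie-Algebren, Springer, Berlin, 1983.

\bibitem{Jo} Jouanolou J.-P., Th\'eor\`emes de Bertini et applications, Birkh\"auser, Boston, 1983.

\bibitem{Ka} Katz N.M., A simple algorithm for cyclic vectors,
\textit{Amer.~J. Math.} \textbf{109} (1987), 65--70.

\bibitem{KL} Krause G.R., Lenagan T.H., Growth of algebras and Gelfand--Kirillov dimension, revised
ed., Amer. Math. Soc., Providence, RI, 2000.

\bibitem{Lu} Lunts V., Algebraic varieties preserved by generic flows,
\textit{Duke Math.~J.} \textbf{58} (1989), 143--170.

\bibitem{MR} McConnell J.C., Robson J.C., Noncommutative Noetherian rings, revised ed.,
Amer. Math. Soc., Providence, RI, 2001.

\bibitem{St1} Stafford J.T., Module structure of Weyl algebras,
\textit{J.~London Math. Soc.~(2)} \textbf{18} (1978), 429--442.

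\bibitem{St2} Stafford J.T., Non-holonomic modules over Weyl algebras and enveloping algebras,
\textit{Invent. Math.} \textbf{79} (1985), 619--638.

\end{thebibliography}

\end{document}
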